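\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\SL}{\mathrm{SL}(3,\C)}
\newcommand{\tr}[1]{\mathrm{tr}(#1)}
\newcommand{\aq}{/\!\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The $\SL$-Character Variety of a Rank Two Free Group\\
by Diagonalizing Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be the quotient of $\SL\times\SL$ by simultaneous conjugation.
Lawton's theorem presents $\C[\X]$ by nine minimal generators and one explicit
relation $t_5^2-Pt_5+Q=0$, so that $\X$ is a sextic hyper-surface in $\C^9$ and
a branched double cover of $\C^8$. We give an elementary proof. Diagonalizing
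the first matrix expresses every invariant in the nine generators, with
denominators that depend only on the first matrix. Diagonalizing the second
then shows that there are no denominators. The same coordinates give $P$ and
$Q$ by a short hand calculation.
\end{abstract}

\section{Introduction}

This paper gives a short and self-contained derivation of the generators and
the defining relation of the ring
$$\C[\X]=\C[\SL\times\SL]^{\SL}.$$
The result, Theorem \ref{main} below, is the main theorem of Lawton's thesis
\cite{L1} and of \cite{L2}. We prove all of it, including the explicit relation
and the minimality of the generators.

Generators for this ring appear earlier in \cite{We} and \cite{Si}. For pairs
of arbitrary $3\times3$ matrices, \cite{T} determined the module structure of
the invariants and \cite{N} found the relation. Simpler forms of that relation
were obtained by \cite{ADS}, using a computer, and by \cite{DD}, using
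Aronhold's invariants of plane cubics; both take the module structure as known.
The proof in \cite{L1} starts from the theorem that invariants are generated by
traces of words. It shortens words with polarized Cayley--Hamilton identities,
uses the dimension of $\X$, and extracts $Q$ from a $9\times 9$ determinant by
computer. A hand treatment of the commutator identities is given in \cite{Pa},
and a shorter reduction of words in \cite{C}, again by polarization.

Our argument needs no theorem on generation by traces, no reduction of words,
no Hilbert series, no dimension formula for the quotient, and no computer. Its
tools are cofactors, the Vandermonde matrix and unique factorization. Two
ideas in it are borrowed. Making one matrix diagonal, taking products of
entries of the other along cycles, and descending by the symmetric group is the
method of \cite{Pr} and \cite{F} for the \emph{field} of invariants. Recovering
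a ring as the intersection of two localizations is a standard device; see
\cite{Su} for a recent use with other $\SL$-invariants. We have not found in
the literature the observation that the two diagonalizations together determine
$\C[\X]$ (Lemma \ref{free}), or the formula \eqref{Q} for $Q$.

\subsection{Trace Functions}

Write $\G=\SL$, let $(A,B)$ range over $\G\times\G$, and let
$\X=\G^{\times2}\aq\G$ be the maximal spectrum of the ring of invariants.
Following \cite{L1}, put
\begin{align*}
t_1&=\tr{A}, & t_2&=\tr{B}, & t_3&=\tr{AB}, & t_4&=\tr{AB^{-1}},\\
t_{-1}&=\tr{A^{-1}}, & t_{-2}&=\tr{B^{-1}}, & t_{-3}&=\tr{A^{-1}B^{-1}}, &
t_{-4}&=\tr{A^{-1}B},
\end{align*}
and let $R\subset\C[\X]$ be the algebra generated by these eight functions.
Also put
$$t_5=\tr{ABA^{-1}B^{-1}},\qquad t_{-5}=\tr{BAB^{-1}A^{-1}},\qquad
P=t_5+t_{-5},\qquad Q=t_5t_{-5}.$$

\subsection{The Diagonal Slice}\label{slice}

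Let $\T\subset\G$ be the subgroup of diagonal matrices, and let $K=\C(\T)$ be
its function field. Diagonalizable matrices are dense in $\G$, so an invariant
is determined by its restriction to $\T\times\G$. Thus
$$\C[\X]\subset\C[\T\times\G]\subset K\otimes_\C\C[\G].$$
The last ring is a localization of $\C[\T\times\G]$, hence a domain. We compute
in it, with
$$A=\mathrm{diag}(a_1,a_2,a_3),\qquad a_1a_2a_3=1,\qquad B=(b_{pq}).$$

The field $K$ is generated by the roots $a_1,a_2,a_3$ of
\begin{equation}\label{char}
z^3-t_1z^2+t_{-1}z-1,
\end{equation}
so it has degree at most $6$ over $\C(t_1,t_{-1})$. Since $K$ has transcendence
degree $2$, the functions $t_1,t_{-1}$ are algebraically independent. Since the
six permutations of the roots are distinct automorphisms of $K$ fixing
$t_{\pm1}$, their fixed field is exactly $\C(t_1,t_{-1})$.

\section{Matrix Identities on the Slice}\label{identities}

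Throughout, $(i,j,k)$ is one of $(1,2,3)$, $(2,3,1)$, $(3,1,2)$, and a sum
without limits runs over these three triples.

\subsection{Relations}

Denote the diagonal entries of $B$ and of $B^{-1}$ by
$$x_k=b_{kk},\qquad y_k=x_ix_j-b_{ij}b_{ji},$$
and set
$$m_k=x_ky_k,\quad \xi=x_1x_2x_3,\quad \eta=y_1y_2y_3,\quad
u=b_{12}b_{23}b_{31}-\xi,\quad v=b_{21}b_{32}b_{13}-\xi.$$
Transposing $B$ fixes every $x_k$ and $y_k$, and exchanges $u$ with $v$. The
entries of $B^{-1}$ are cofactors, so
\begin{equation}\label{cof}
b_{ij}(B^{-1})_{ji}=b_{ij}(b_{jk}b_{ki}-b_{ji}b_{kk})=u+m_k,\qquad
b_{ji}(B^{-1})_{ij}=v+m_k.
\end{equation}
A diagonal entry of $BB^{-1}=I$ now gives the first of the identities
\begin{equation}\label{uv}
u+v=1-\sum m_k,\qquad uv=\sum m_im_j-\xi-\eta.
\end{equation}
The second follows from the first and from
$$(u+\xi)(v+\xi)=(x_2x_3-y_1)(x_3x_1-y_2)(x_1x_2-y_3)
=\xi^2-\xi\sum m_k+\sum m_im_j-\eta.$$

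Turning to $A$, set
$$\alpha=\sum a_i/a_j,\qquad \beta=\sum a_j/a_i,\qquad \delta=\alpha-\beta,
\qquad d_k=(a_k-a_i)(a_k-a_j).$$
Because $a_1a_2a_3=1$, we have
\begin{equation}\label{ab}
\alpha+\beta=t_1t_{-1}-3,\qquad \delta=(a_2-a_1)(a_3-a_1)(a_3-a_2),\qquad
d_1d_2d_3=-\delta^2.
\end{equation}
In particular the Vandermonde matrix $V=(a_k^r)$, with rows $r=-1,0,1$, has
determinant $\delta\neq0$. Finally, set
$$n_k=d_km_k,\qquad \lambda=\sum a_in_k,\qquad \mu=\sum a_jn_k.$$

\begin{lemma}\label{comm}
We have $t_5=\beta-\lambda+\delta u=\alpha-\mu-\delta v$, and
\begin{equation}\label{PQ}
P=\alpha+\beta-\lambda-\mu,\qquad Q=(\beta-\lambda)(\alpha-\mu)+\delta^2uv.
\end{equation}
\end{lemma}

\begin{proof}
Put $c_k=1+a_i/a_j+a_j/a_i$. By \eqref{cof},
$$t_5=\sum_{p,q=1}^3\frac{a_p}{a_q}\,b_{pq}(B^{-1})_{qp}
=\alpha u+\beta v+\sum c_km_k.$$
Now
$$c_k-\beta=\Big(1-\frac{a_k}{a_j}\Big)\Big(1-\frac{a_i}{a_k}\Big)=-a_id_k,
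\qquad
c_k-\alpha=\Big(1-\frac{a_k}{a_i}\Big)\Big(1-\frac{a_j}{a_k}\Big)=-a_jd_k.$$
So eliminating $v$, or $u$, by \eqref{uv} gives the two expressions for $t_5$.
For $t_{-5}=\tr{A^{-1}BAB^{-1}}$ the ratios $a_p/a_q$ are inverted, which
exchanges $u$ and $v$. Hence
$t_{-5}=\beta-\lambda+\delta v=\alpha-\mu-\delta u$. Adding gives $P$.
Multiplying gives
$Q=(\beta-\lambda)(\beta-\lambda+\delta u+\delta v)+\delta^2uv$, in which the
second factor is $t_5+\delta v=\alpha-\mu$.
\end{proof}

To return to traces, let $h_r=\tr{A^rB}=\sum a_k^rx_k$. By \eqref{char},
\begin{equation}\label{h}
\begin{gathered}
h_{-1}=t_{-4},\qquad h_0=t_2,\qquad h_1=t_3,\\
h_{-2}=t_{-1}t_{-4}-t_1t_2+t_3,\qquad h_2=t_1t_3-t_{-1}t_2+t_{-4}.
\end{gathered}
\end{equation}
The only non-zero entry of the matrix
$$a_kA^{-1}(A-a_iI)(A-a_jI)=a_kA+(a_k^{-1}-t_{-1})I+A^{-1}$$
is $d_k$, in position $(k,k)$. Multiplying by $B^{-1}$ and taking the trace, we
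get
$$d_ky_k=a_kt_4+(t_{-3}-t_{-1}t_{-2})+a_k^{-1}t_{-2}.$$
Multiplying this by $a_k^rx_k$ and summing yields
$$\sum a_k^rn_k=t_4h_{r+1}+(t_{-3}-t_{-1}t_{-2})h_r+t_{-2}h_{r-1}.$$
With \eqref{h}, the cases $r=0,-1,1$ give three elements of $R$:
\begin{align}
N&:=\sum n_k=t_3t_4+t_2t_{-3}+t_{-2}t_{-4}-t_{-1}t_2t_{-2},\label{N}\\
\overline N&:=\sum a_k^{-1}n_k=t_{-3}t_{-4}+t_{-2}t_3+t_2t_4-t_1t_2t_{-2},
\label{Nbar}\\
M&:=\sum(a_k-t_1)n_k=t_2t_{-2}+t_3t_{-3}+t_4t_{-4}+t_1t_{-1}t_2t_{-2}
\nonumber\\
&\hspace{9em}-t_1t_2t_{-3}-t_{-1}t_{-2}t_3-t_1t_{-2}t_{-4}-t_{-1}t_2t_4.
\label{M}
\end{align}
Since $a_k-t_1=-a_i-a_j$, we have $M=-\lambda-\mu$. Therefore \eqref{ab} and
\eqref{PQ} give
\begin{equation}\label{P}
P=t_1t_{-1}-3+M\in R.
\end{equation}

\subsection{Generators over $K$}

Let $S=K[x_1,x_2,x_3,y_1,y_2,y_3]$.

\begin{lemma}\label{overK}
The ring $S$ is a polynomial ring over $K$ in the six variables
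$t_{\pm2},t_{\pm3},t_{\pm4}$. The elements $1,t_5$ are linearly independent
over $S$, and $\C[\X]\subset S\oplus St_5$.
\end{lemma}

\begin{proof}
Choose any complex values of the $x_k$ and $y_k$ for which the three numbers
$p_k=x_ix_j-y_k$ are non-zero. Then
$$\det\begin{pmatrix}x_1&z&p_2\\ p_3/z&x_2&1\\ 1&p_1&x_3\end{pmatrix}
=z+\frac{p_1p_2p_3}{z}+x_1x_2x_3-\sum x_kp_k$$
equals $1$ for some $z\neq0$, and the resulting element of $\G$ realizes the
chosen values. So the six functions $x_k,y_k$ are algebraically independent
over $\C$ in $\C[\G]$, and hence over $K$ in $K\otimes_\C\C[\G]$. The matrix
$V\in\mathrm{GL}(3,K)$ carries $(x_1,x_2,x_3)$ to $(t_{-4},t_2,t_3)$, and
$(y_1,y_2,y_3)$ to $(t_{-3},t_{-2},t_4)$. This proves the first assertion.

By Lemma \ref{comm}, $t_5-\delta u\in S$, and $\delta$ is a unit of $K$. So it
is enough to prove the other assertions with $u$ in place of $t_5$. Suppose
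that $f_0+f_1u=0$ with $f_0,f_1\in S$. Transposing $B$ and subtracting gives
$f_1(u-v)=0$. A cyclic permutation matrix shows that $u\neq v$, so $f_1=f_0=0$.

Now write $f\in\C[\X]$ as a polynomial in the $b_{pq}$ with coefficients in
$\C[\T]$. Conjugation by $\T$ fixes $A$ and $f$, and multiplies each monomial
in the $b_{pq}$ by a character of $\T$. Distinct characters are linearly
independent, so we may discard all monomials whose character is non-trivial.
Draw an arrow $p\to q$ for each factor $b_{pq}$ of a monomial. The character is
trivial exactly when as many arrows enter each vertex as leave it, and then the
arrows split into simple directed cycles. On three vertices these cycles are
$$b_{kk}=x_k,\qquad b_{ij}b_{ji}=x_ix_j-y_k,\qquad b_{12}b_{23}b_{31}=u+\xi,
\qquad b_{21}b_{32}b_{13}=v+\xi.$$
Hence $f\in S[u,v]$. By \eqref{uv}, both $u+v$ and $uv$ lie in $S$, so
$S[u,v]=S+Su$.
\end{proof}

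\section{Structure of $\C[\X]$}

\subsection{Generators over $\C$}

Lemma \ref{overK} allows coefficients that are rational functions of the
eigenvalues of $A$. We remove their denominators by exchanging the roles of the
two matrices.

\begin{lemma}\label{free}
The eight generators of $R$ are algebraically independent, and $\C[\X]$ is a
free $R$-module with basis $1,t_5$.
\end{lemma}

\begin{proof}
The elements $t_{\pm1}\in K$ are algebraically independent over $\C$, and the
other six are so over $K$. Thus $R$ is a polynomial ring. As $R\subset S$, the
elements $1,t_5$ are linearly independent over the fraction field of $R$.
Inside that field consider
$$R_1=\C(t_{\pm1})[t_{\pm2},t_{\pm3},t_{\pm4}],\qquad
R_2=\C(t_{\pm2})[t_{\pm1},t_{\pm3},t_{\pm4}].$$
If an element of $R_1\cap R_2$ is written in lowest terms, its denominator
involves only $t_{\pm1}$, and also only $t_{\pm2}$. Hence $R_1\cap R_2=R$.

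Let $f\in\C[\X]$. By Lemma \ref{overK} there are unique polynomials $f_0,f_1$
in $t_{\pm2},t_{\pm3},t_{\pm4}$, with coefficients in $K$, such that
$$f=f_0+f_1t_5.$$
Conjugate both $A$ and $B$ by a permutation matrix, multiplied by its sign so
that it lies in $\G$. This preserves the slice, permutes $a_1,a_2,a_3$, and
fixes $f$ and all the traces. By uniqueness it fixes the coefficients of $f_0$
and $f_1$. By Section \ref{slice} they lie in $\C(t_{\pm1})$, so
$f_0,f_1\in R_1$.

The involution $\tau\colon(A,B)\mapsto(B,A)$ acts on $\C[\X]$ and on its
fraction field. It fixes $t_3$ and $t_{-3}$, and makes the exchanges
$$t_{\pm1}\leftrightarrow t_{\pm2},\qquad t_4\leftrightarrow t_{-4},\qquad
t_5\leftrightarrow t_{-5}.$$
In particular $\tau R_1=R_2$. Apply the previous paragraph to $\tau f$, and
then apply $\tau$. This gives $g_0,g_1\in R_2$ with
$$f=g_0+g_1t_{-5}=(g_0+g_1P)-g_1t_5.$$
Since $P\in R$ by \eqref{P}, comparing coefficients shows that
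$f_0,f_1\in R_2$. Therefore $f_0,f_1\in R$.
\end{proof}

\subsection{The Sextic Hyper-Surface}

\begin{theorem}[Lawton]\label{main}
The invariants $P$ and $Q$ lie in the polynomial ring $R$ and are given by
\eqref{P} and \eqref{Q}. Sending $t$ to $t_5$ defines an isomorphism
$$R[t]/(t^2-Pt+Q)\cong\C[\X].$$
Thus $t_{\pm1},\dots,t_{\pm4},t_5$ embed $\X$ in $\C^9$ as an irreducible
hyper-surface of degree $6$. The first eight coordinates map $\X$ onto $\C^8$,
generically two-to-one. No set of fewer than nine elements generates $\C[\X]$.
\end{theorem}

\begin{proof}
By \eqref{uv} and \eqref{PQ}, the invariant $Q$ lies in $S$. Its coefficient of
$t_5$ in Lemma \ref{free} therefore vanishes, and $Q\in R$. Since
$t_5^2-Pt_5+Q=0$, the stated map is well defined. It carries the $R$-basis
$1,t$ to the $R$-basis $1,t_5$, so it is an isomorphism. The polynomial
$t^2-Pt+Q$ is irreducible because $\C[\X]$ is a domain.

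The fiber over a point of $\C^8$ is the set of roots of a monic quadratic. It
is never empty, and it has two points away from the zeros of
$P^2-4Q=\delta^2(u-v)^2\neq0$.

The formula for $Q$ is Lemma \ref{qlemma} below. From it, Lemma \ref{degree}
shows that the hyper-surface has degree $6$ and has a singular point. If eight
elements generated $\C[\X]$, they would be algebraically independent, because
$\C[\X]$ contains $R$. Then $\X\cong\C^8$ would be smooth, a contradiction.
\end{proof}

\subsection{A Closed Formula for $Q$}

Let a bar denote the involution of $R$ that exchanges $t_r$ and $t_{-r}$ for
$1\leq r\leq4$. It is induced by $(A,B)\mapsto(A^{-1},B^{-1})$, and it agrees
with the notation in \eqref{N} and \eqref{Nbar}. Define
$$D=\det\begin{pmatrix}
t_{-1}t_{-4}-t_1t_2+t_3&t_{-4}&t_2\\
t_{-4}&t_2&t_3\\
t_2&t_3&t_1t_3-t_{-1}t_2+t_{-4}
\end{pmatrix}.$$

\begin{lemma}\label{qlemma}
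With $N$, $\overline N$ and $M$ as in \eqref{N}--\eqref{M},
\begin{equation}\label{Q}
\begin{split}
Q={}&t_1^3+t_{-1}^3-6t_1t_{-1}+9\\
&+(t_1t_{-1}-6)M+(t_{-1}^2-3t_1)N+(t_1^2-3t_{-1})\overline N\\
&+N\overline N-D-\overline D.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{uv} and \eqref{PQ},
$$Q=\alpha\beta-(\alpha\lambda+\beta\mu)
+\Big(\lambda\mu+\delta^2\sum m_im_j\Big)-\delta^2(\xi+\eta).$$
We evaluate the four terms in turn.

\emph{First term.} Newton's formula gives $\sum a_k^3=t_1^3-3t_1t_{-1}+3$, and
likewise for $A^{-1}$. So
$$\alpha\beta=3+\sum a_k^3+\sum a_k^{-3}=t_1^3+t_{-1}^3-6t_1t_{-1}+9.$$

\emph{Second term.} We have
$$(\beta-3)a_i+(\alpha-3)a_j=(t_{-1}^2-3t_1)+(t_1^2-3t_{-1})a_k^{-1}.$$
Indeed, write $(a,b,c)=(a_k,a_i,a_j)$ and use $abc=1$. The identity is then
read off from
\begin{align*}
\beta b&=a^2b^2+b^3c+c, & t_{-1}^2-3t_1&=a^2b^2+a^2c^2+b^2c^2-a-b-c,\\
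\alpha c&=a^2c^2+bc^3+b, & (t_1^2-3t_{-1})bc&=b^3c+bc^3-b^2c^2+a-b-c.
\end{align*}
Multiply the identity by $n_k$, sum, and add the equation
$-(\alpha+\beta-3)(\lambda+\mu)=(t_1t_{-1}-6)M$. The result says that
$-(\alpha\lambda+\beta\mu)$ is the second line of \eqref{Q}.

\emph{Third term.} By \eqref{ab}, $\delta^2m_im_j=-d_kn_in_j$, so this term is
a quadratic form in $n_1,n_2,n_3$. The coefficient of $n_k^2$ is
$a_ia_j=a_k^{-1}$, and that of $n_in_j$ is
$$a_ia_j+a_k^2-d_k=a_k(a_i+a_j)=a_i^{-1}+a_j^{-1}.$$
The form therefore factors as
$\big(\sum n_k\big)\big(\sum a_k^{-1}n_k\big)=N\overline N$.

\emph{Fourth term.} By \eqref{h}, the matrix defining $D$ is
$$(h_{r+s})_{-1\leq r,s\leq1}=V\,\mathrm{diag}(x_1,x_2,x_3)\,V^{\mathsf T},$$
so $D=\delta^2\xi$. Inverting $A$ and $B$ replaces $\delta$ by $-\delta$ and
$\xi$ by $\eta$. Hence $\overline D=\delta^2\eta$.
\end{proof}

\begin{lemma}\label{degree}
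The polynomial $t^2-Pt+Q$ has degree $6$, and it vanishes together with its
first derivatives at $(3,\dots,3)\in\C^9$.
\end{lemma}

\begin{proof}
We have $\deg P=\deg M=4$, $\deg N=3$ and $\deg D\leq5$. So the terms of degree
greater than $5$ come only from $t_1t_{-1}M$ and $N\overline N$, and their sum
is
$$t_1t_{-1}t_2t_{-2}\,(t_1t_{-1}+t_2t_{-2}).$$

The point $(3,\dots,3)$ is the image of $(I,I)$, so it lies on the
hyper-surface. At this point $M$, $N$, $\overline N$, $t_{-1}^2-3t_1$ and
$t_1^2-3t_{-1}$ all vanish. The matrix defining $D$ has rank one there, so its
cofactors vanish and $\mathrm{d}D=\mathrm{d}\overline D=0$. Hence \eqref{P} and
\eqref{Q} give, at this point,
$$P=6=2t,\qquad
\mathrm{d}Q=9\,\mathrm{d}t_1+9\,\mathrm{d}t_{-1}+3\,\mathrm{d}M
=t\,\mathrm{d}P.$$
So the differential $(2t-P)\,\mathrm{d}t-t\,\mathrm{d}P+\mathrm{d}Q$ is zero.
\end{proof}

This completes the proof of Theorem \ref{main}.

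\subsubsection*{Comment 1}
When \eqref{Q} is expanded, its first line has $4$ monomials and its second has
$25$, while $N\overline N$ has $16$ and each of $D,\overline D$ has $14$. These
are the $73$ terms of $Q$ listed in \cite{L1}. The expansion is not needed for
the proof.

\subsubsection*{Comment 2}
We never divided by an integer or averaged over a group. The theorem and its
proof therefore hold over any algebraically closed field. For pairs of
arbitrary $3\times3$ matrices, a presentation valid in every characteristic is
due to \cite{N}.

\end{document}
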